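\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newenvironment{thmthm}[2][Theorem]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}\hskip \labelsep {\bfseries #2}]}{\end{trivlist}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\gn}{gn}
\newcommand{\TB}{\overline{\tb}_\Q}
\newcommand{\SL}{\overline{sl}_\Q}
\def\dfn#1{{\em #1}}

\title{Rational linking and grid number in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the grid number of a link in a lens space is minus the sum of the maximal rational Thurston-Bennequin invariants of the link and its mirror. More generally, any Legendrian representatives of a link and of its mirror, in the universally tight contact structures, come from a single grid diagram. We deduce that grid diagrams of rational unknots simplify monotonically, that the generalized Jones conjecture holds in lens spaces, and that the Berge conjecture is equivalent to an equality between two rational Thurston-Bennequin invariants.
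\end{abstract}

Baker and Etnyre \cite{BE} extended the Thurston-Bennequin invariant, the self-linking number and the Bennequin inequality to rationally null-homologous links, by unwrapping such a link in a cover. Their invariants are defined for every Legendrian or transverse link in a lens space. In this paper we show that they compute the grid number and the braid index.

A grid diagram of size $n$ in $S^3$ presents Legendrian representatives of a link and of its mirror whose Thurston-Bennequin invariants add up to $-n$. This gives Matsuda's lower bound for the arc index \cite{Matsuda}. Ng \cite{Ng} asked whether the bound is always attained, and Dynnikov and Prasolov \cite{DP1} proved that it is. Baker and Grigsby \cite{BG} carried the bound over to lens spaces. They were motivated by the Berge conjecture, which asserts that a knot in a lens space with an integral $S^3$ surgery has grid number one \cite{BGH, Berge}. To our knowledge it has remained open whether their bound is sharp in any lens space other than $S^3$. We show that it always is.

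Give $L(p,q)$ and $-L(p,q)$ their universally tight contact structures $\xi_+$ and $\xi_-$. For a link type $\K$ in $L(p,q)$ let $m\K$ be the same link type regarded in $-L(p,q)$. A bar over an invariant denotes its maximum over all representatives.
\begin{thmthm}{\ref{thm:gn}}{\em
Every link type $\K$ in $L(p,q)$ has grid number
\[
\gn(\K)=-\TB(\K)-\TB(m\K).
\]
Every grid diagram of minimal size realizes both maxima.
}\end{thmthm}
A grid diagram $R$ determines a Legendrian link $L_\pm(R)$ for each of $\xi_\pm$. The formula comes from the fact that these two links can be prescribed independently.
\begin{thmthm}{\ref{thm:pair}}{\em
Let $L_+$ and $L_-$ be links in $L(p,q)$ of the same link type, Legendrian for $\xi_+$ and $\xi_-$ respectively. Then there is a grid diagram $R$ with $L_+(R)=L_+$ and $L_-(R)=L_-$.
}\end{thmthm}
In particular, a knot has grid number one exactly when the two maxima add up to $-1$. This reformulates the Berge conjecture (Corollary~\ref{cor:berge}), but we do not prove that conjecture. Together with the classification of Legendrian rational unknots in \cite{BE}, our argument also extends Dynnikov's theorem on diagrams of the unknot \cite{Dynnikov}.
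\begin{thmthm}{\ref{thm:unknot}}{\em
If $p>1$, every grid diagram of a rational unknot in $L(p,q)$ can be reduced to size one by exchange moves and destabilizations.
}\end{thmthm}

For $S^3$, Theorems~\ref{thm:gn} and~\ref{thm:pair} are due to Dynnikov and Prasolov, and we owe them the plan of turning a bypass into a simplification of the diagram. The tilings in Section~\ref{sec:bypass} are their rectangular diagrams of surfaces \cite{DP2, DP3}. The move in Section~\ref{sec:fold} is a form of their wrinkle reduction, which goes back to the exchange moves of \cite{BM, Dynnikov}. Their theorem does not yield ours by passing to the universal cover, because the simplifications it finds need not be symmetric. For example, a diagram of size one of a rational unknot lifts to a diagram of size $p$ of the unknot. What is new here is that a bypass in the lens space can be reduced to a single chain of rectangles, and that this chain can always be shortened equivariantly.

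In Section~\ref{sec:braids} we treat transverse links and prove the generalized Jones conjecture for closed braids about a rational unknot. In $S^3$ this was proved in \cite{DP1} and \cite{LM}. Ito \cite{Ito} proved a version for planar integral open books under additional hypotheses.

\section{Grid diagrams and rational invariants}\label{sec:basics}

Fix coprime integers $p\geq 1$ and $q$, and put $S^1=\R/\Z$. Write the points of $S^3$ as $(\sqrt{\tau}\,e^{2\pi i\theta},\sqrt{1-\tau}\,e^{2\pi i\varphi})$. Let $G$ be the group generated by $(\theta,\varphi)\mapsto(\theta+\frac 1p,\varphi+\frac qp)$, and let $M=S^3/G=L(p,q)$. The group $G$ acts freely on each of the circles $C_\theta=\{\tau=1\}$ and $C_\varphi=\{\tau=0\}$, which are parametrized by $\theta$ and $\varphi$. We use the same names for their images in $M$. The contact structures
\[
\xi_\pm=\ker\big(\tau\, d\theta\pm(1-\tau)\,d\varphi\big)
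\]
descend to $M$. Invariants of links in $\xi_-$ are always computed in $-M$, where $\xi_-$ is positive. Links are oriented and their components are labelled. An equality of Legendrian or transverse links means an isotopy through such links.

If a link $K$ bounds a rational Seifert surface $\Sigma$ that wraps $r$ times around each component, then $lk_\Q(K,K')=\frac 1r\Sigma\cdot K'$. For a Legendrian link $L$ with contact push-off $L'$ one sets $\tb_\Q(L)=lk_\Q(L,L')$. We refer to \cite{BE} for $\rot_\Q$ and $sl_\Q$.
\begin{thm}[Baker and Etnyre \cite{BE}]\label{thm:bennequin}
In a tight contact manifold, a Legendrian link $L$ or a transverse link $T$ bounding such a surface $\Sigma$ satisfies, respectively,
\[
\tb_\Q(L)+|\rot_\Q(L)|\leq-\frac 1r\chi(\Sigma)\quad\text{or}\quad sl_\Q(T)\leq-\frac 1r\chi(\Sigma).
\]
\end{thm}
Thus $\TB$ and $\SL$ are finite for all link types in $M$. Rational Seifert surfaces lift to $S^3$. Counting intersection points, and counting singularities as in \cite[Lemma 1.1]{BE}, we see that the preimages of $L$ and $T$ satisfy
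\begin{equation}\label{eq:lift}
\tb(\widetilde L)=p\,\tb_\Q(L),\qquad sl(\widetilde T)=p\,sl_\Q(T).
\end{equation}

\subsection{Grid diagrams}\label{subsec:grid}
Draw $T^2=S^1\times S^1$ with $\theta$ horizontal and $\varphi$ vertical. A point $(\theta,\varphi)$ determines the arc in $S^3$ on which only $\tau$ varies. We call this arc an \dfn{edge}. It joins $\theta\in C_\theta$ to $\varphi\in C_\varphi$ and is Legendrian for both $\xi_+$ and $\xi_-$. In this way a finite subset of $T^2$ is a graph in $S^3$. Its \dfn{$\theta$--vertices} and \dfn{$\varphi$--vertices} correspond to the vertical and horizontal circles through its points.

A \dfn{grid diagram} is a finite $G$--invariant set $R\subset T^2$ all of whose vertices have valence two. It descends to a link in $M$ with $2n$ edges, and $n=n(R)$ is its \dfn{size}. The \dfn{grid number} of a link type is the least size of a diagram representing it. With this convention a trivial knot has grid number two. Rounding corners gives Legendrian links $L_+(R)$ and $L_-(R)$.

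The normal plane of an edge is spanned by the $\theta$ and $\varphi$ directions, so it has four quadrants. The planes $\xi_\pm$ agree at both ends of the edge. In between, $\xi_+$ passes through the northwest and southeast quadrants, and $\xi_-$ through the other two. So $\xi_+$ makes half a turn relative to $\xi_-$, and by symmetry the sign of this turn is the same for all edges. It is negative, since a diagram of size two in $S^3$ gives an unknot with $\tb=-1$ for both structures. This proves the following identity from \cite{BG, Matsuda}.
\begin{lemma}\label{lem:sum}
Every grid diagram satisfies $\tb_\Q(L_+(R))+\tb_\Q(L_-(R))=-n(R)$.\qed
\end{lemma}

We will also use this computation for surfaces. Suppose a surface has an edge in its boundary, is tangent to the contact planes at the two ends, and has its inward normal in one closed quadrant. If this quadrant is the northwest or southeast one, then $\xi_+$ has twisting $0$ relative to the surface along the edge, and we call the edge \dfn{plain}. Otherwise the twisting is $-\frac12$, and we call the edge \dfn{twisted}.

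\subsection{Fronts and moves}
Away from $C_\theta\cup C_\varphi$, a Legendrian curve for $\xi_\pm$ is determined by its front in $T^2$, which has slope $\mp\tau/(1-\tau)$. Given $R$, join the two points on each vertex circle by either of the two arcs between them, in a $G$--invariant way. Tilt the arcs slightly to negative slope and round each corner to a smooth point or a cusp. The result is a front for $L_+(R)$, whichever arcs were chosen. Tilting to positive slope gives a front for $L_-(R)$.

Conversely, a generic front can be deformed by a $C^0$--small Legendrian front isotopy to a staircase of horizontal and vertical segments, with the steeper branch vertical at each crossing. Hence every Legendrian link for $\xi_\pm$ is $L_\pm(R)$ for some $R$. See \cite{BG} for these facts.

The following moves are always performed $G$--equivariantly, and each has a counterpart with $\theta$ and $\varphi$ interchanged. An \dfn{exchange move} slides a $\theta$--vertex past an adjacent one, provided that their two pairs of $\varphi$--coordinates are disjoint and unlinked in $S^1$. We do not distinguish diagrams that differ by sliding vertices without changing their cyclic order. A \dfn{stabilization} splits a vertical arc into two arcs on adjacent circles, joined by a short horizontal \dfn{step}. The step is \dfn{rising} if it goes to the right as we move up, and \dfn{falling} otherwise. The inverse of a stabilization is a \dfn{destabilization}.

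\begin{lemma}\label{lem:moves}
Exchange moves preserve both $L_+(R)$ and $L_-(R)$. Inserting a falling step preserves $L_+(R)$ and stabilizes $L_-(R)$. Inserting a rising step preserves $L_-(R)$ and stabilizes $L_+(R)$. Stabilizations of either sign, on any component, arise in this way.
\end{lemma}
\begin{proof}
For an exchange move choose the two vertical arcs to have disjoint ranges of $\varphi$. The move is then a planar isotopy of both fronts. A falling step is rounded without cusps in a front of negative slope, and becomes a zigzag in a front of positive slope. For a rising step the reverse holds. The sign of the zigzag depends on whether the link runs up or down the chosen vertical arc, and both choices are available.
\end{proof}

\section{Bypasses and the Bennequin bound}\label{sec:bypass}

For distinct $x,x'\in S^1$ let $[x,x']$ be the positively oriented arc from $x$ to $x'$. A \dfn{rectangle} is a product of two such arcs. It is \dfn{empty} for a set $E\subset T^2$ if it meets $E$ exactly in its four corners.

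A \dfn{ladder} on a grid diagram $R$ consists of a finite $G$--invariant set $E\supset R$, two disjoint trees $U$ and $V$ in the graph $E$, and rectangles
\[
r_i=[x_{i-1},x_i]\times[y_{i-1},y_i],\qquad i=1,\dots,m,\quad m\geq1,
\]
with the following properties.
\begin{enumerate}
\item[(L1)] Each $r_i$ is empty for $E$. If $gr_i$ and $hr_j$ share a corner, where $g,h\in G$ and $(g,i)\neq(h,j)$, then they occupy opposite quadrants at that corner.
\item[(L2)] The points $(x_0,y_0)$ and $(x_m,y_m)$ are the two edges of $R$ at some vertex $\rho$. We call their other ends $a$ and $b$.
\item[(L3)] Of the two walks $x_0,y_1,x_2,\dots$ and $y_0,x_1,y_2,\dots$, one runs from $\rho$ to $\rho$ in $U$ and the other runs from $a$ to $b$ in $V$.
\item[(L4)] The vertices of $U\cup V$ lie in distinct $G$--orbits, and $\rho,a,b$ are the only ones that are vertices of $R$.
\end{enumerate}
The edges of the walks in (L3) are the northwest and southeast corners of the $r_i$. Let $\alpha$ be the path $a,\rho,b$ and let $\beta$ be the path from $a$ to $b$ in the tree $V$. Replacing $G\alpha$ by $G\beta$ turns $R$ into another grid diagram, which we always denote by $R'$. It may be much larger than $R$.

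To exclude one degenerate case below we quote the result for $S^3$.
\begin{thm}[Dynnikov and Prasolov, 2013 \cite{DP1}]\label{thm:DP}
The arc index of a link type $\K$ in $S^3$ equals $-\overline{\tb}(\K)-\overline{\tb}(m\K)$. In particular this number is positive.
\end{thm}

\begin{lemma}\label{lem:ladder}
If $L_+(R)$ is a stabilization of a Legendrian link $L'$, then there is a ladder on $R$ with $L_+(R')=L'$.
\end{lemma}
\begin{proof}
Let $K\subset M$ be the link formed by the edges of $R$. The stabilized component has size at least two. Indeed, if it had size one, then by Lemma~\ref{lem:sum} the invariants $\tb_\Q$ of the corresponding components of $L'$ and $L_-(R)$ would add up to zero. By Equation~\eqref{eq:lift} their preimages in $S^3$ would contradict Theorem~\ref{thm:DP}. So the two edges at a $\varphi$--vertex $\rho$ of this component form an embedded arc $\alpha\subset M$, whose ends are $\theta$--vertices $a$ and $b$.

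\smallskip\noindent{\em Step 1: the bypass.}
The zigzag of a stabilization can be moved to any subarc of the component, so there is a bypass along $\alpha$, see \cite{EH}. That is, there is a Legendrian arc $\beta$ meeting $K$ only in its ends $a,b$, and an embedded disk $D$ with boundary $\alpha\cup\beta$ and interior disjoint from $K$, such that:
\begin{itemize}
\item at $a$ and at $b$ the disk is tangent to the sector of the contact plane that lies between $\alpha$ and $\beta$ and misses the third edge;
\item the twisting of $\xi_+$ relative to $D$ is $-1$ along $\alpha$ and $0$ along $\beta$;
\item $(K\setminus\alpha)\cup\beta=L'$.
\end{itemize}
Make $\beta$ generic. Its front in $T^2/G$ misses the points of $R$, and it starts and ends on the vertical circles of $a$ and $b$. Deform it to a staircase whose first and last segments lie on these two circles, and whose other segments lie on distinct new circles. This is a Legendrian isotopy of $\beta$ in the complement of $K$, and we carry $D$ along. So we may assume that $\beta$ is a path of edges.

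A collar of an arc is determined up to isotopy by its initial sector and its total twisting. We may therefore arrange that $D$ is a sector of the contact plane, to first order, at each vertex of $\partial D$, that both edges of $\alpha$ are twisted, and that all edges of $\beta$ are plain. We choose this collar as follows. Near a $\theta$--vertex, $D$ is a sector of a normal disk to $C_\theta$. In the interior of each edge it is transverse to the level set of $\varphi$. At a $\varphi$--vertex the two edges have the same type, so $D$ leaves one of them towards larger $\varphi$ and the other towards smaller $\varphi$. There we take $D$ to be a half-saddle. It then meets the level set of $\varphi$ in the two edges and in one further ray between them.

\smallskip\noindent{\em Step 2: removing closed leaves.}
Call the level sets of $\varphi$ in $M\setminus C_\theta$ \dfn{pages}. They are embedded open disks, each with a center on $C_\varphi$. Put $D$ in general position away from its collar. Then $D$ meets $C_\theta$ transversely, in normal disks. Its interior tangencies with the pages are nondegenerate and lie in distinct pages, none of which contains an edge of $K\cup\beta$. Among all such disks with the given collar, choose one minimizing the number of interior tangencies plus the number of points on $C_\theta$.

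Then the intersections with the pages contain no closed leaves. The argument is the usual one \cite{Bennequin, Dynnikov}, and we recall it to show that it takes place near a single page. If there are closed leaves, then the union of the compact leaves has in its frontier a saddle $s$ with two prongs forming a loop $c$ and two prongs running to $C_\theta$. The loop bounds a disk $\Delta$ in its page. This disk misses $K\cup\beta$, and its interior meets $D$ only in closed leaves.

For an innermost such leaf, replace the subdisk of $D$ that it bounds by a push-off of the subdisk of $\Delta$ that it bounds. The new piece has just one tangency, so the count does not increase, and it drops if $s$ is removed. We may thus assume that the interior of $\Delta$ misses $D$. Now replace the subdisk $D_0\subset D$ bounded by $c$ with $\Delta$. If the other two prongs of $s$ lie outside $D_0$, then tilting $\Delta$ removes $s$ and creates no tangency. If they lie in $D_0$, we remove $s$ and a point of $C_\theta$ and create one tangency. In both cases the count drops, which is a contradiction.

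It follows that all tangencies are saddles and that all their prongs run to $C_\theta$.

\smallskip\noindent{\em Step 3: the rectangles.}
Choose a closed curve in $M$ that meets each page once, transversely. We ask that it agree with $C_\varphi$ near the pages containing edges of $K\cup\beta$, and that it pass through every interior saddle. At its other intersections with $D$ it should be transverse to $D$. A page-preserving isotopy, fixed near $C_\theta$ and on $K\cup\beta$, moves this curve to $C_\varphi$.

The leaf through a point of $D\cap C_\varphi$ now consists of two, three or four prongs from the center of a page to $C_\theta$. By a further page-preserving isotopy we make these prongs into edges. Let $E\subset T^2$ consist of $R$ and the lifts of all these edges. It is $G$--invariant, and each of its $\varphi$--vertices is either a vertex of $R$ off $D$ or a point on a lift of $D$.

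From now on we work in $S^3$ with the $p$ disjoint lifts of $D$. A leaf that misses the center of its page is a chord, and it cuts off an arc $[x,x']\subset C_\theta$ on the side away from the center. Follow this chord as $\varphi$ decreases and increases, until it first reaches a center, at $\varphi=y$ and $\varphi=y'$. This does happen, since otherwise the chords would sweep out a sphere. Also $y\neq y'$, because the arcs cut off just before and just after a center are different. The chords sweep out a \dfn{tile} of the disk, bounded by four edges, and we assign to it the rectangle $[x,x']\times[y,y']$.

This rectangle is empty for $E$. For $y<\varphi<y'$, an edge from the center to a point of $[x,x']$ would meet the chord. For $\varphi=y$ or $y'$, the points $x$ and $x'$ are the ends of consecutive prongs. Moreover, the two tiles at an interior edge lie on opposite sides of its page and cut off arcs on opposite sides of its $\theta$--vertex. So their rectangles occupy opposite quadrants. Thus the rectangles satisfy the conditions in (L1).

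\smallskip\noindent{\em Step 4: the ladder.}
Fix one lift of $D$, still called $D$, and make it tangent to the pages at its vertices on $C_\varphi$. Along an edge of a tile, the inward normal stays on one side of the page. At the center it points into the arc $[x,x']$. It is therefore homotopic to a normal field in the quadrant occupied by the rectangle. So the southwest and northeast corners of each rectangle are twisted edges, and the other two corners are plain.

The plain edges form a forest. For a cycle of plain edges would be a Legendrian unknot bounding a subdisk of $D$ with twisting $0$, and this contradicts the Bennequin inequality.

Start at a twisted boundary edge, cross its tile to the opposite twisted edge, and continue. We must end at the other twisted boundary edge. After possibly reversing the order, the rectangles we cross form a sequence $r_1,\dots,r_m$ as in (L2). The arc we have traced in $D$ misses all vertices and plain edges, and it separates $\rho$ from $\beta$. Let $U$ and $V$ be the components of the forest that contain $\rho$ and $\beta$. They are disjoint, and they contain the two walks in (L3). Property (L4) holds because $D$ embeds in $M$ and meets $K$ only in $\alpha$. Finally, the path from $a$ to $b$ in $V$ is $\beta$, so $L_+(R')=L'$.
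\end{proof}

\section{Folding ladders}\label{sec:fold}

The rest of the argument is combinatorial. We first describe a move that ignores the group $G$. Let $E\subset T^2$ be finite, and consider a collection of rectangles that are empty for $E$ and occupy opposite quadrants at shared corners. Suppose that it contains two rectangles
\begin{equation}\label{eq:pair}
B\times J=[x^-,x]\times[z,y],\qquad A\times J'=[x,x^+]\times[y,z]
\end{equation}
with $x^-\notin A$. Since $J\cup J'=S^1$, emptiness has the following consequence.
\begin{itemize}
\item[($*$)] Apart from the corners of these two rectangles, the points of $E$ over $A$ have height in the interior of $J$, and those over $B$ have height in the interior of $J'$.
\end{itemize}
In particular $(x,y)$ and $(x,z)$ are the only edges at $x$.

To \dfn{fold}, we delete $x$, its two edges and the two rectangles, and we move the block $(x,x^+]$ by an increasing map onto a very short arc $(x^--\epsilon,x^-]$. This identifies $x^+$ with $x^-$. Let $\sigma$ be the resulting map on the remaining $\theta$--vertices. Every other rectangle $[s,t]\times I$ is replaced by $[\sigma s,\sigma t]\times I$.

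\begin{lemma}\label{lem:fold}
After folding, the remaining rectangles are empty and occupy opposite quadrants at shared corners.
\end{lemma}
\begin{proof}
Let $r=[s,t]\times I$ be a remaining rectangle. Suppose first that $I\subset J$. If $r$ had a corner over $B$, then by ($*$) it would share a vertical side with $B\times J$, against the condition on quadrants. The points of $E$ in $S^1\times J$ that are not over $B$ keep their cyclic order. The four points over $B$ are deleted or are identified with $(x^+,y)$ and $(x^+,z)$. So $r$ remains an empty rectangle. The case $I\subset J'$ is the same, with the roles of $A$ and $B$ exchanged.

Otherwise $y$ or $z$ lies in the interior of $I$. Then $[s,t]$ contains none of $x^-,x,x^+$, and the vertices that lie between $s$ and $t$ do not change.

By ($*$), the only points that become identified are $(x^\pm,y)$ and $(x^\pm,z)$. At each of these two pairs the deleted rectangles occupied opposite quadrants. Hence so do any remaining rectangles.
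\end{proof}

\begin{lemma}\label{lem:reduce}
Given a ladder on $R$, there is a diagram $R''$, obtained from $R$ by exchange moves and one destabilization, such that
\[
L_+(R'')=L_+(R')\quad\text{and}\quad L_-(R'')=L_-(R).
\]
\end{lemma}
\begin{proof}
We induct on $m$. The closed walk in the tree $U$ turns back at a vertex farthest from $\rho$. Interchanging $\theta$ and $\varphi$ if necessary, we may assume that this vertex is $x=x_i$, so that $y_{i-1}=y_{i+1}$. Put $x^\pm=x_{i\pm1}$, $y=y_i$ and $z=y_{i\pm1}$. Then $r_i$ and $r_{i+1}$ are the rectangles in Equation~\eqref{eq:pair}, and
\[
x,z\in U,\qquad x^-,y,x^+\in V.
\]
The map $(\theta,\varphi)\mapsto(-\theta,-\varphi)$ preserves $\xi_\pm$ and $G$ and reverses the ladder. So we may also assume that the lengths satisfy $|J|\leq|J'|$.

We have $x^-\neq x^+$. For otherwise $r_i$ and $r_{i+2}$ would have the same southwest corner, or $r_{i-1}$ and $r_{i+1}$ would have the same northeast corner, or we would have $m=2$ and $a=b$.

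\smallskip\noindent{\em The fold can be made equivariantly.}
We claim that the arcs $gA$, for $g\in G$, are pairwise disjoint and do not contain $x^-$.

Suppose $gA$ meets $A$. Since $|J'|\geq\frac12$, the arc $gJ'$ also meets $J'$. Translates have equal lengths, so some corner of $gr_{i+1}$ lies in $r_{i+1}$. By emptiness it is a corner of $r_{i+1}$, and then (L4) and the freeness of the action show that $g$ is the identity.

Now suppose $x^-\in gA$. By (L4) it is not an endpoint of $gA$. Since $gr_{i+1}$ is empty, the heights $y$ and $z$ of two of the edges at $x^-$ both lie in the interior of $gJ$. So the interior of $gJ$ contains $J$ or $J'$. This is impossible, as $|gJ|=|J|\leq|J'|$. The claim is proved.

By the claim, folding one translate of the pair $r_i,r_{i+1}$ neither moves another block $gA$ or another vertex $gx^-$, nor inserts anything into $gA$. So we may apply Lemma~\ref{lem:fold} to the $p$ translates in turn. The result is a $G$--invariant set, with rectangles that again satisfy (L1).

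\smallskip\noindent{\em The effect on grid diagrams.}
Let $X$ be $R$ or $R'$. By (L4), $x$ is not a vertex of $X$. Shrink the block $(x,x^+]$ and slide it to the left across $B$, moving all its translates at the same time. Stop when $x^+$ is immediately to the right of $x^-$ and the rest of the block is immediately to the left of $x^-$. Moving vertices never pass each other. When a moving vertex of $X$ passes a stationary one, their pairs of heights are disjoint and unlinked by ($*$). So this motion is a sequence of exchange moves on $X$. Unless $x^-$ and $x^+$ are both vertices of $X$, it carries $X$ to its folded image.

Suppose $x^-$ and $x^+$ are both vertices of $R'$. By (L4) they lie on $\beta$, and since $V$ is a tree, $\beta$ contains the path $x^-,y,x^+$. The vertex $z$ is not in $R'$. So by ($*$) the other edge of $R'$ at $x^+$ has height $u$ in the interior of $[z,y]$, and the other edge at $x^-$ has height $w$ in the interior of $[y,z]$. After the slide we can draw $R'$ so that it goes up from $u$ to $y$ along $x^+$, steps left, and goes up to $w$ along $x^-$. This is a falling step. Removing it preserves $L_+(R')$, by Lemma~\ref{lem:moves}.

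\smallskip\noindent{\em The induction.}
Assume first that $\{x^-,x^+\}\neq\{a,b\}$. Then $m>2$, and at most one of $x^\pm$ is a vertex of $R$. So folding changes $R$ only by exchange moves. It removes the leaf $x$ from $U$. It identifies two adjacent edges of $V$, which therefore remains a tree. The remaining $m-2$ rectangles form a ladder on the new diagram. The new $R'$ is obtained from the old one by exchange moves and possibly the removal of the falling step above. So $L_+(R')$ and $L_-(R)$ are unchanged, and we are done by induction.

Finally assume that $\{x^-,x^+\}=\{a,b\}$, as must happen when $m=2$. Then $\beta$ is the path $x^-,y,x^+$. Both $(x^-,\rho)$ and $(x^+,\rho)$ are in $E$, so $\rho\in\{y,z\}$ by ($*$). Since $\rho\in U$ we have $\rho=z$. The other edges of $R$ at $x^+$ and $x^-$ are the ones at heights $u$ and $w$. After the slide we can draw $R$ so that it goes up from $w$ to $z$ along $x^-$, steps right, and goes up to $u$ along $x^+$. This is a rising step. Removing it gives a diagram $R''$ with $L_-(R'')=L_-(R)$. Removing the falling step from $R'$ gives the same diagram, so $L_+(R'')=L_+(R')$.
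\end{proof}

\section{Grid number and the Thurston-Bennequin invariant}\label{sec:gn}

Lemmas~\ref{lem:ladder} and~\ref{lem:reduce} show that any Legendrian destabilization can be seen in the diagram.
\begin{thm}\label{thm:destab}
Let $R$ be a grid diagram in $L(p,q)$, and suppose that $L_+(R)$ is a stabilization of $L'$. Then exchange moves and one destabilization turn $R$ into a diagram $R''$ with $L_+(R'')=L'$ and $L_-(R'')=L_-(R)$. The same holds with the two signs interchanged.\qed
\end{thm}
The last sentence follows from the map $\varphi\mapsto-\varphi$, which interchanges $\xi_+$ and $\xi_-$ and replaces $q$ by $-q$.

\begin{thm}\label{thm:pair}
Let $L_+$ and $L_-$ be links in $L(p,q)$ of the same link type, Legendrian for $\xi_+$ and $\xi_-$ respectively. Then there is a grid diagram $R$ with $L_+(R)=L_+$ and $L_-(R)=L_-$.
\end{thm}
\begin{proof}
Choose a diagram $R_0$ with $L_-(R_0)=L_-$. Any two Legendrian links of the same link type have a common stabilization \cite{DG, FT}. So by inserting rising steps in $R_0$ we obtain a diagram $R_1$ such that $L_-(R_1)=L_-$ and $L_+(R_1)$ is an iterated stabilization of $L_+$. Now undo these stabilizations one at a time using Theorem~\ref{thm:destab}.
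\end{proof}

\begin{thm}\label{thm:gn}
Every link type $\K$ in $L(p,q)$ has grid number
\[
\gn(\K)=-\TB(\K)-\TB(m\K).
\]
Every grid diagram of minimal size realizes both maxima.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:sum}, the size of any diagram of $\K$ is at least the right hand side, with equality exactly when the diagram realizes both maxima. Theorem~\ref{thm:pair} provides a diagram that does.
\end{proof}

\section{Rational unknots and Berge knots}\label{sec:unknots}

In this section $p>1$. The \dfn{rational unknots} in $M$ are the cores $C_\theta$ and $C_\varphi$, with either orientation. They have grid number one. For instance, $C_\theta$ is represented by the orbit of the two points $(0,0)$ and $(\frac1p,0)$.
\begin{thm}\label{thm:unknot}
If $p>1$, every grid diagram of a rational unknot in $L(p,q)$ can be reduced to size one by exchange moves and destabilizations.
\end{thm}
\begin{proof}
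If $n(R)>1$, then by Lemma~\ref{lem:sum} and Theorem~\ref{thm:gn} one of $L_\pm(R)$ does not have maximal $\tb_\Q$. In a tight lens space every such Legendrian rational unknot destabilizes \cite[Theorem 5.4]{BE}. So Theorem~\ref{thm:destab} reduces the size of $R$, and we repeat.
\end{proof}

The Berge conjecture predicts that a knot in $S^3$ with an integral lens space surgery is doubly primitive. It is equivalent to the statement that every knot in a lens space with an integral $S^3$ surgery has grid number one \cite{BGH, Berge}. Theorem~\ref{thm:gn} lets us remove the grid diagrams from this statement.
\begin{cor}\label{cor:berge}
Every knot type $\K$ in $L(p,q)$ satisfies $\TB(\K)+\TB(m\K)\leq-1$, with equality if and only if $\K$ has grid number one. Hence the Berge conjecture is true if and only if equality holds for every $\K$ with an integral $S^3$ surgery.\qed
\end{cor}
So to show that a knot has grid number one it suffices to find two Legendrian representatives, one for each orientation of the lens space, whose contact framings differ by one. No relation between the two representatives is needed. They must, however, lie in the universally tight structures. Our proof says nothing about the other tight structures on $L(p,q)$.

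\section{Transverse links and closed braids}\label{sec:braids}

A \dfn{closed braid} in $M$ is a link $B\subset M\setminus C_\varphi$ along which $d\theta>0$. Its preimage is a closed braid in $S^3$. Let $b(B)$ and $e(B)$ be the number of strands and the exponent sum of this preimage. Shrinking $B$ radially towards $C_\theta$ makes it positively transverse to both $\xi_+$ and $\xi_-$. We call the resulting transverse links $T_\pm(B)$. They depend only on the braid isotopy class of $B$. Bennequin's formula \cite{Bennequin} and Equation~\eqref{eq:lift} give
\begin{equation}\label{eq:braid}
p\,sl_\Q(T_\pm(B))=\pm e(B)-b(B).
\end{equation}
To pass from grid diagrams to braids we follow the method used for $S^3$ in \cite{DP1, NT}.

\begin{lemma}\label{lem:braid}
Let $T_+$ and $T_-$ be links in $L(p,q)$ of the same link type, transverse to $\xi_+$ and $\xi_-$ respectively. Then there is a closed braid $B$ with $T_+(B)=T_+$ and $T_-(B)=T_-$.
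\end{lemma}
\begin{proof}
Write $T_\pm$ as the positive transverse push-off of a Legendrian link $L_\pm$, and let $R$ be given by Theorem~\ref{thm:pair}. Draw every horizontal arc of $R$ so that the link runs to the right along it. If all vertical arcs are drawn running down, we get a front for $L_+$ without cusps along which $d\theta>0$. If they are drawn running up, we get such a front for $L_-$. So $L_+$ and $L_-$ are closed braids. They differ only in the side on which they pass $C_\theta$ at each $\theta$--vertex, so they are braid isotopic to the same braid $B$.

The push-off $T_\pm$ is $C^1$--close to $L_\pm$, so it is also a closed braid isotopic to $B$. Shrinking it towards $C_\theta$ replaces the value of $d\theta\pm\frac{1-\tau}{\tau}\,d\varphi$ on its tangent vector by a convex combination of this value and that of $d\theta$. Both are positive, so the shrinking is a transverse isotopy. Thus $T_\pm=T_\pm(B)$.
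\end{proof}

\begin{thm}\label{thm:jones}
Let $B_0$ be a closed braid in $L(p,q)$ that minimizes $b$ in its link type $\K$. Then
\[
b(B_0)=-\frac p2\left(\SL(\K)+\SL(m\K)\right),
\]
and every closed braid $B$ of type $\K$ satisfies
\[
|e(B)-e(B_0)|\leq b(B)-b(B_0).
\]
In particular all minimal braids of type $\K$ have the same exponent sum.
\end{thm}
\begin{proof}
Adding the two cases of Equation~\eqref{eq:braid} shows that $b(B)$ is at least the right hand side of the first formula, with equality exactly when $T_+(B)$ and $T_-(B)$ both have maximal $sl_\Q$. By Lemma~\ref{lem:braid} equality is attained, so it holds for $B_0$. The maximality of $sl_\Q(T_\pm(B_0))$ then gives $\pm e(B)-b(B)\leq\pm e(B_0)-b(B_0)$ for both signs.
\end{proof}

\end{document}
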